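\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\hU}{h_{\mathrm U}}

\title{A Short Proof of the Structural Entropy Bounds for One-Dimensional Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Badiu and Coon on the entropy of the unlabeled graph formed by $n$ random points of $[0,1]$ with connection range $r$. The graph, with its nodes listed from left to right, is a plane tree listed in breadth-first order. Writing the numbers of children in unary gives the upper bound of $2(1-r)$ bits per node for uniform points. Given the points already revealed, the next number of children is binomial, and Fatou's lemma turns this into the lower bound. The argument raises the constant in the lower bound from $\log_2 e\approx1.443$ to $\kappa\approx1.565$, and it applies as soon as $nr-\ln\ln n\to\infty$, well below the connectivity threshold. If $nr-\ln\ln n\to-\infty$, the entropy is $o(n)$. The same tree gives the distribution-free bounds and the order of the number of structures.
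\end{abstract}

\section{Introduction}
A network whose node names do not matter can be stored as an unlabeled graph, or \emph{structure}. The cost of storing a random structure is governed by its Shannon entropy, called the structural entropy by Choi and Szpankowski, who studied it for Erd\H{o}s--R\'enyi graphs~\cite{CS}. In a geometric graph the edges are strongly dependent, which makes this quantity harder to estimate.

Badiu and Coon~\cite{BC} treated the random geometric graph (RGG) on $[0,1]$. Their Theorem~1 bounds the structural entropy for every distribution of the points by counting graphs. Their main result, Theorem~2, concerns independent and uniformly distributed (i.u.d.) points. It places the entropy per node asymptotically between $(1-r)\log_2e$ and $2(1-r)$ for fixed $r$, and between $\log_2e$ and $2$ for a vanishing range above the connectivity threshold. It also gives upper bounds below that threshold, including a bound $\hU(nr)$ when $r=O(1/n)$. Paton \emph{et al.}~\cite{Paton} showed that at constant average degree the unlabeled entropy is $O(n)$, while the labeled entropy has order $n\log n$. Vippathalla, Coon and Badiu~\cite{VCB} found the leading term of the labeled entropy for fixed $r$, and they quote the bounds of~\cite{BC} for the structural entropy. We know of no other proof of Theorem~2 of~\cite{BC}.

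That proof works with the number of left neighbours of each node. It computes the joint law of two consecutive such numbers, estimates the boundary terms by tail bounds, and evaluates several single and double integrals asymptotically~\cite[Apps.~F and~G]{BC}. We work instead with the number of points in each gap after the gap has been shifted to the right by $r$. The conditional law of this number depends on the length of one gap, whereas that of a left degree depends on the positions of all the neighbours of the previous node. The upper bound then needs only the expected length of a code, and the lower bound only the Poisson limit of the binomial distribution.

Several ingredients come from earlier work. From~\cite{BC} we take the ordered graph and the idea of conditioning on locations in the chain rule; that paper also gives a $2n$-bit code. The correspondence with plane trees is Hu's correspondence between semiorders of given length and trees of given height~\cite{Hu}. The unary code is Jacobson's level-order encoding of a tree~\cite{Jacobson}. It is classical that a connected unit interval graph has essentially one ordering~\cite{Roberts,DHH}, which a graph search from an end node recovers~\cite{CKNOS}. We prove all the facts of this kind that we use, and we assume no result of~\cite{BC}.

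Sec.~\ref{sec:prelims} defines the model. Sec.~\ref{sec:struct} introduces the tree and shows that a structure nearly determines it. Sec.~\ref{sec:count} counts structures. Sec.~\ref{sec:entropy} proves the two theorems of~\cite{BC}, the second in a stronger form, as Theorems~\ref{th:count} and~\ref{th:iud}. The proof of the asymptotic bounds in Theorem~\ref{th:iud} is contained in Secs.~\ref{sec:struct} and~\ref{sec:entropy} and does not use Sec.~\ref{sec:count}. The Appendix settles the side question of when the upper bound is strict.

\section{Preliminaries}\label{sec:prelims}
\subsection{Graph Model}
Let $0<r<1$, and let $X_{(1)}\le\dots\le X_{(n)}$ be $n$ random points of $[0,1]$ in increasing order. The \emph{ordered graph} $\hat G_{n,r}$ has nodes $1,\dots,n$, and $i<j$ are adjacent when $X_{(j)}-X_{(i)}\le r$. Its isomorphism class is the \emph{structure} $S_{n,r}$. We write $\hat{\mathcal G}_{n,r}$, $\mathcal S_{n,r}$ and $\mathcal S^{\mathrm c}_{n,r}$ for the sets of ordered graphs, structures and connected structures produced by configurations in $[0,1]^n$. The range $r=r_n$ may depend on $n$.

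For i.u.d.\ points we use two standard facts~\cite{DN}. First, the $n+1$ spacings into which the points cut $[0,1]$ are exchangeable, and each exceeds $u\in[0,1]$ with probability $(1-u)^n$. Second, given $X_{(1)},\dots,X_{(i)}$, the other points are i.u.d.\ on $(X_{(i)},1]$. The $n-1$ inner spacings are called \emph{gaps}.

\subsection{Connectivity}
The components of $\hat G_{n,r}$ are intervals of consecutive nodes, separated by the gaps longer than $r$. For i.u.d.\ points their number $C$ therefore satisfies
\begin{equation}\label{eq:EC}
\E C=1+(n-1)(1-r)^n\le 1+ne^{-nr}.
\end{equation}
The connected regime considered in~\cite{BC} is $nr_n-\ln n\to\infty$.

\subsection{Structural Entropy}
The structural entropy is $H(S_{n,r})$. Entropies are in bits, and $\Hb$ is the binary entropy function. We use the chain rule, the fact that conditioning does not increase entropy, and the fact that entropy is at most the expected length of any prefix-free code~\cite{CT}.

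\section{Structures of the Model}\label{sec:struct}
\subsection{Ordered Graphs as Trees}
For $1\le j\le n$, let
\[
p(j)=\#\{i: X_{(i)}+r<X_{(j)}\}.
\]
Nodes $i<j$ are adjacent exactly when $i>p(j)$, so $p$ and $\hat G_{n,r}$ determine each other. Call $p(j)$ the \emph{parent} of $j$. The map $p$ is nondecreasing and $0\le p(j)<j$. Maps with these properties are precisely the plane trees with $n$ edges and root $0$, numbered in breadth-first order. Hence the number of ordered graphs on $n\ge1$ nodes is at most the Catalan number
\begin{equation}\label{eq:catalan}
c_n=\frac1{n+1}\binom{2n}{n}\le 4^{n-1}.
\end{equation}

Let $B_i$ be the number of children of $i$. The sequence $B_0,\dots,B_{n-1}$ determines the tree, because $p(j)=\min\{k:B_0+\dots+B_k\ge j\}$. Here $B_0$ is the number of points in $[0,X_{(1)}+r]$, and
\begin{equation}\label{eq:B}
B_i=\text{the number of points in }\bigl(X_{(i)}+r,\;X_{(i+1)}+r\bigr],\qquad 1\le i<n.
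\end{equation}

\subsection{Ordered Graphs and Structures}
Write $N[j]$ for the closed neighbourhood of $j$. It is an interval that begins at $p(j)+1$, and its right end is nondecreasing in $j$. Two nodes are \emph{twins} if they have the same closed neighbourhood. Exchanging twins is an automorphism.

\begin{lemma}\label{lem:rigid}
Let $\psi$ be an isomorphism between ordered graphs $G$ and $G'$ that, for every $k$, maps the first node of the $k$th component of $G$ to the first node of the $k$th component of $G'$. Then $G=G'$.
\end{lemma}
\begin{IEEEproof}
Corresponding components have equal sizes, so they occupy the same intervals and $\psi$ fixes their first nodes. Suppose that $\psi$ fixes $1,\dots,i$ but not $i+1$. Then $i+1$ is not first in its component, so it is adjacent to $i$ in both graphs.

In either graph, take the nodes $j>i$ with the most neighbours in $\{1,\dots,i\}$, and call those of least degree among them \emph{candidates}. Node $j$ has $\max\{i-p(j),0\}$ such neighbours. This number is positive for $j=i+1$, and it is largest exactly when $p(j)=p(i+1)$, in which case $N[j]\supseteq N[i+1]$. The candidates are therefore $i+1$ and its twins to the right.

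Since $\psi$ maps candidates to candidates, $\psi(i+1)$ is a twin of $i+1$ in $G'$. Exchanging these two nodes moves neither $1,\dots,i$ nor the first node of any component. Composing $\psi$ with the exchange gives an isomorphism as in the lemma that fixes $1,\dots,i+1$. By induction, the identity is an isomorphism.
\end{IEEEproof}

Fix a representative $\Gamma$ of a structure with $C$ components. For each ordered graph with this structure, choose an isomorphism onto $\Gamma$ and record, in order, the images of the first nodes of the components. By Lemma~\ref{lem:rigid}, different ordered graphs have different records. So the structure comes from at most $n^C$ ordered graphs. Since $H(\hat G_{n,r})=H(S_{n,r})+H(\hat G_{n,r}\mid S_{n,r})$, we obtain
\begin{equation}\label{eq:transfer}
H(\hat G_{n,r})-(\E C)\log_2n\;\le\;H(S_{n,r})\;\le\;H(\hat G_{n,r}).
\end{equation}

\section{Counting Structures}\label{sec:count}
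Put $h=\lceil1/r\rceil$ and $a=2\cos\frac{\pi}{h+2}$. Let $A_n(h)$ be the number of plane trees with $n$ edges in which every node has depth at most $h$. De Bruijn, Knuth and Rice~\cite{BKR} showed that, for $n\ge1$,
\begin{equation}\label{eq:A}
A_n(h)=\frac{4^{n+1}}{h+2}\sum_{1\le i\le(h+1)/2}\sin^2\frac{\pi i}{h+2}\,\cos^{2n}\frac{\pi i}{h+2}.
\end{equation}
In particular, $A_n(h)=\Theta(a^{2n})$ for fixed $h$.

\begin{proposition}\label{prop:trees}
The trees of the graphs in $\hat{\mathcal G}_{n,r}$ are exactly those of height at most $h$. Hence $|\hat{\mathcal G}_{n,r}|=A_n(h)$.
\end{proposition}
\begin{IEEEproof}
A node of depth $d$ and its ancestors other than the root are $d$ points at mutual distances greater than $r$. Thus $(d-1)r<1$, that is, $d\le h$.

Conversely, take a tree of height at most $h$. Let $d(j)$ be the depth of $j$, and let $\sigma(j)\in\{1,\dots,n\}$ be its rank in depth-first preorder. Choose $\varepsilon>0$ with $n\varepsilon<\min\{r,\,1-(h-1)r\}$, and put
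\[
x_j=(d(j)-1)\,r+\varepsilon\,\sigma(j)\in(0,1).
\]
These points increase with $j$. We check that, for $i<j$, we have $x_j-x_i>r$ if and only if $i\le p(j)$. If $d(j)=d(i)$, both statements are false. If $d(j)\ge d(i)+2$, both are true. If $d(j)=d(i)+1$, both say that $\sigma(i)<\sigma(j)$. So the points produce the given tree.
\end{IEEEproof}

No two of these points are at distance exactly $r$. Each graph in $\hat{\mathcal G}_{n,r}$ therefore has positive probability under any distribution with full support.

\begin{proposition}\label{prop:theta}
For $n>2h$,
\[
A_{n-2h}(h)/h\le|\mathcal S^{\mathrm c}_{n,r}|\le|\mathcal S_{n,r}|\le A_n(h).
\]
For fixed $r$, both numbers of structures are thus $\Theta(a^{2n})$.
\end{proposition}
\begin{IEEEproof}
Only the first inequality remains to be proved. Take a tree with $n-2h$ edges and height at most $h$. Attach two paths of length $h$ to its root, one leftmost and one rightmost. In the new tree $p(j)\neq j-1$ for all $j\ge2$, so its graph is connected. This gives $A_{n-2h}(h)$ connected ordered graphs.

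Node $1$ of an ordered graph is simplicial, meaning that its closed neighbourhood is a clique. Adjacent simplicial nodes are twins, and at most $h$ nodes are pairwise nonadjacent. So the simplicial nodes form at most $h$ classes of twins. For a connected structure, we may exchange twins so that the record used after Lemma~\ref{lem:rigid} is a fixed representative of one of these classes. Hence a connected structure comes from at most $h$ ordered graphs.
\end{IEEEproof}

\section{Bounds on the Structural Entropy}\label{sec:entropy}
The count gives Theorem~1 of~\cite{BC} at once.

\begin{theorem}\label{th:count}
For every $n$, every $r$ and every distribution of the points,
\[
H(S_{n,r})\le\log_2A_n(\lceil1/r\rceil)<2n-\tfrac32\log_2n-\tfrac12\log_2\pi,
\]
and the first inequality is strict for $n\ge3$. For fixed $r$, $H(S_{n,r})\le2n\log_2a+O(1)$.
\end{theorem}
\begin{IEEEproof}
We have $H(S_{n,r})\le\log_2|\mathcal S_{n,r}|$ and $|\mathcal S_{n,r}|\le A_n(h)\le c_n$. Now use $\binom{2n}{n}<4^n/\sqrt{\pi n}$ and~\eqref{eq:A}. For $n\ge3$, a clique together with one isolated node can be ordered in two ways, so $|\mathcal S_{n,r}|<A_n(h)$.
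\end{IEEEproof}

From now on the points are i.u.d.\ on $[0,1]$.

\subsection{Bounds on $H(\hat G_{n,r})$}
\begin{proposition}\label{prop:upper}
For every $n$ and $r$, $H(\hat G_{n,r})\le2(1-r)n+\log_2n$.
\end{proposition}
\begin{IEEEproof}
The variable $B_0$ takes at most $n$ values. Given $B_0$, encode the tree by the word
\[
1^{B_1}0\;1^{B_2}0\;\cdots\;1^{B_{p(n)}}0 .
\]
This code is prefix-free, since the decoder stops after the first block at which $B_0+\dots+B_i=n$. (The word is empty if $B_0=n$.) The ones count the points to the right of $X_{(1)}+r$, which all lie in $(r,1]$. The zeros count the points to the left of $X_{(n)}-r$, which all lie in $[0,1-r)$. The expected length is therefore at most $2(1-r)n$.
\end{IEEEproof}

Let $\xi$ be exponential with mean $1$ and, given $\xi$, let $B$ be Poisson with mean $\xi$. Define $\kappa=H(B\mid\xi)$. Then $\Prob(B\ge j)=2^{-j}$ and $\E[B\ln\xi]=\E[\xi\ln\xi]=1-\gamma$, where $\gamma$ is Euler's constant. Hence
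\begin{equation}\label{eq:kappa}
\kappa\ln2=\E\bigl[\xi-B\ln\xi+\ln B!\bigr]=\gamma+\sum_{j\ge2}2^{-j}\ln j\approx1.085,
\end{equation}
and $\kappa\approx1.565$. In particular $\kappa>\log_2e$, because $\gamma>0.57$ and the terms with $j\le5$ add up to more than $0.44$.

\begin{proposition}\label{prop:lower}
If $nr_n\to\infty$ and $r_n\to\rho\in[0,1)$, then $\liminf_n\frac1nH(\hat G_{n,r_n})\ge(1-\rho)\kappa$.
\end{proposition}
\begin{IEEEproof}
Write $r=r_n$. For $1\le i<n$, put $Y=X_{(i)}+r$ and $D=X_{(i+1)}-X_{(i)}$. Let $\mathcal F_i$ be generated by the locations of all points in $[0,Y]$. By~\eqref{eq:B} these determine $B_0,\dots,B_{i-1}$, so the chain rule gives
\begin{equation}\label{eq:chain}
H(\hat G_{n,r})\ge\sum_{i=1}^{n-1}H(B_i\mid\mathcal F_i).
\end{equation}
Given $\mathcal F_i$, the remaining points, $M$ in number, are i.u.d.\ on $(Y,1]$. The event
\[
\mathcal E=\{D\le r,\ Y+D\le1\}
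\]
belongs to $\mathcal F_i$, and on this event $\mathcal F_i$ determines $D$. Since $B_i$ counts the points in $(Y,Y+D]$, on $\mathcal E$ its conditional law is binomial with parameters $M$ and $D/(1-Y)$.

Fix $t\in(0,1-\rho)$ and take $i=\lceil tn\rceil$. By the Glivenko--Cantelli theorem, $Y\to t+\rho<1$ and $M/n\to1-t-\rho$ in probability. Also $\Prob(nD>s)=(1-s/n)^n\to e^{-s}$. As $nr\to\infty$, it follows that $\Prob(\mathcal E)\to1$, and that $MD/(1-Y)\to\xi$ in distribution. By the Poisson limit of the binomial law, for each $b\ge0$,
\[
\Prob(B_i=b\mid\mathcal F_i)\to e^{-\xi}\xi^b/b!\qquad\text{in distribution.}
\]
Apply the bounded, continuous, nonnegative function $u\mapsto-u\log_2u$ on $[0,1]$, take expectations, and sum over $b$. Fatou's lemma gives
\[
\liminf_n H\bigl(B_{\lceil tn\rceil}\mid\mathcal F_{\lceil tn\rceil}\bigr)\ge\kappa .
\]
For large $n$, the sum in~\eqref{eq:chain} is at least $n\int_0^{1-\rho}H(B_{\lceil tn\rceil}\mid\mathcal F_{\lceil tn\rceil})\,\mathrm dt$, where the integrand is taken to be zero if $\lceil tn\rceil=n$. Fatou's lemma in $t$ completes the proof.
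\end{IEEEproof}

\subsection{Small Connection Ranges}
When the components are small, it is cheaper to list how often each one occurs than to list them in order.

\begin{proposition}\label{prop:sparse}
If $nr_n-\ln\ln n\to-\infty$, then $H(S_{n,r_n})=o(n)$. Moreover, whenever $x=nr\le1/2$,
\begin{equation}\label{eq:tiny}
H(S_{n,r})\le n\bigl(\Hb(x)+2x\bigr).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Call a gap \emph{short} if its length is at most $r$. Each gap is short with probability at most $x$, so the set of short gaps has entropy at most $n\Hb(x)$ when $x\le1/2$. This set determines the node sets of the components. A component with $k$ nodes contains $k-1$ short gaps and has at most $4^{k-1}$ forms, by~\eqref{eq:catalan}. This proves~\eqref{eq:tiny}.

For the first claim, let $K=\lfloor\frac18\log_2n\rfloor$, and let $V$ be the number of nodes in components of size at least $2K$. The smaller components have at most $16^K\le\sqrt n$ possible structures. Their multiplicities determine $V$, and the rest of the graph has at most $4^V$ possible structures. Thus
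\[
H(S_{n,r})\le\sqrt n\,\log_2(n+1)+2\E V .
\]
A component of size $m\ge2K$ contains $m-K\ge m/2$ runs of $K$ consecutive short gaps. By exchangeability, $\E V$ is at most $2n$ times the probability that the first $K$ spacings are all at most $r$. Given the first $j<K$ spacings, all at most $r$, the next one exceeds $r$ with probability at least
\[
\theta=\Bigl(1-\frac{r}{1-Kr}\Bigr)^{n}=\exp\bigl(-nr+O(nKr^2)\bigr)\sim e^{-nr}.
\]
Hence $\E V\le2ne^{-K\theta}$. The hypothesis gives $K\theta\to\infty$, so $\E V=o(n)$.
\end{IEEEproof}

\subsection{Structural Entropy for i.u.d.\ Points}
The function in the sparse bound of~\cite{BC} is
\[
\hU(x)=\frac{xe^{-x}}{\ln2}-\sum_{m\ge0}\frac{x^me^{-x}}{m!}\sum_{k=0}^m w_{m,k}\log_2w_{m,k},
\]
where
\[
w_{m,k}=x\binom mk\int_0^1t^k(1-t)^{m-k}e^{-xt}\,\mathrm dt .
\]
(In~\cite{BC}, $w_{m,k}$ is written as $\frac{x}{m+1}$ times Kummer's function at $(k+1,m+2,-x)$.) By the binomial theorem, $\sum_kw_{m,k}=1-e^{-x}$. So each $w_{m,k}$ is at most $1-e^{-x}$, and
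\begin{equation}\label{eq:hU}
\hU(x)\ge\Hb(e^{-x}).
\end{equation}

\begin{theorem}\label{th:iud}
Let the points be i.u.d.\ on $[0,1]$.
\begin{enumerate}
\item If $r_n=O(1/n)$, then $\frac1nH(S_{n,r_n})\le(1+o(1))\,\hU(nr_n)$.
\item If $r_n\to\rho\in[0,1)$, then $\limsup_n\frac1nH(S_{n,r_n})\le2(1-\rho)$.
\item If $r_n\to\rho\in[0,1)$ and $nr_n-\ln\ln n\to\infty$, then
\[
\liminf_n\frac1nH(S_{n,r_n})\ge(1-\rho)\kappa>(1-\rho)\log_2e .
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Part~2 follows from~\eqref{eq:transfer} and Proposition~\ref{prop:upper}. Under the hypothesis of part~3, \eqref{eq:EC} gives $(\E C)\log_2n=o(n)$. So part~3 follows from~\eqref{eq:transfer} and Proposition~\ref{prop:lower}.

For part~1, we may pass to a subsequence on which $x_n=nr_n$ converges. If the limit is positive, then $\hU(x_n)$ is bounded away from zero by~\eqref{eq:hU}, while $\frac1nH(S_{n,r_n})\to0$ by Proposition~\ref{prop:sparse}. If the limit is zero, use~\eqref{eq:tiny}, \eqref{eq:hU} and
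\[
\Hb(x_n)+2x_n\sim x_n\log_2(1/x_n)\sim\Hb(e^{-x_n}).
\]
\end{IEEEproof}

Theorem~2 of~\cite{BC} consists of part~1 and the following cases of parts~2 and~3, with $\log_2e$ in place of $\kappa$: a fixed range $r_n=\rho$, and a vanishing range, which for the lower bound is required there to satisfy $nr_n-\ln n\to\infty$. Its two-sided bounds are printed with strict signs followed by ``as $n\to\infty$'', and are proved there as non-strict bounds on the limits. Part~3 makes the lower bounds strict, and Theorem~\ref{th:count} gives $\frac1nH(S_{n,r})<2$ for every $n$. The Appendix shows that $\frac1nH(S_{n,r})<2(1-r)$ holds for all large $n$ when $r\le1/2$ and fails when $r>1/2$.

\section{Conclusions}
Both entropy theorems of~\cite{BC} follow from reading the ordered graph as a plane tree. The height of the tree gives the count, and its numbers of children give the bounds for uniform points. The proof also shows that linear growth of the structural entropy begins at $nr\approx\ln\ln n$. The auxiliary estimates of~\cite{BC} for the \emph{ordered} graph with $r_n=O(1/n)$ are not needed, and we have not reproved them. For $r<1/2$ we do not determine the exact entropy per node.

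\appendix[Strictness of the Upper Bound]
This appendix is not used in the proof of Theorem~\ref{th:iud}. For $r=1/2$, Theorem~\ref{th:count} gives $H(S_{n,r})\le\log_2A_n(2)=n-1<2(1-r)n$. The other cases are as follows.

\begin{proposition}
Let the points be i.u.d.\ on $[0,1]$.
\begin{enumerate}
\item For fixed $r\in(1/2,1)$, $H(S_{n,r})-2(1-r)n\to\infty$. In particular, $\frac1nH(S_{n,r})\to2(1-r)$.
\item If $nr_n\to\infty$ and $r_n\to\rho<1/2$, then
\[
\limsup_n\tfrac1nH(S_{n,r_n})\le2(1-\rho)-(1-2\rho)\bigl(1-\Hb(1/3)\bigr)<2(1-\rho).
\]
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
1) Shift the points of $(r,1]$ to the left by $r$ and merge them with the points of $[0,1-r)$. Reading from left to right, write $1$ for a shifted point and $0$ for an unshifted one. The resulting word $W$ has a binomial length $L$ with parameters $n$ and $2(1-r)$, and given $L$ it is uniform. So $H(W)=2(1-r)n+H(L)$, and $H(L)\to\infty$. By~\eqref{eq:B},
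\[
W=1^\alpha\;01^{B_1}\cdots01^{B_{p(n)}}\;0^\beta ,
\]
where $\alpha$ and $\beta$ are the lengths of the initial run of ones and the final run of zeros. Each has mean at most $1$, hence entropy at most $2$ by the unary code. Thus $H(\hat G_{n,r})\ge H(W)-4$.

Here $h=2$, so a connected structure comes from at most two ordered graphs, by the proof of Proposition~\ref{prop:theta}. A disconnected one comes from at most $n^2$, and disconnection has probability at most $n2^{-n}$. Hence $H(\hat G_{n,r}\mid S_{n,r})=O(1)$, which proves the first claim. The limit follows from Proposition~\ref{prop:upper}.

2) Entropy is at most $\E[-\log_2Q]$ for any probability assignment $Q$. The code in Proposition~\ref{prop:upper} assigns probability $1/2$ to each bit. The first bit of its $i$th block is the indicator of $B_i>0$. The number $\Delta_i=p(i+1)-p(i)$ is determined by $B_0,\dots,B_{i-1}$, since $p(i+1)\le i$. For $\rho<i/n<1-\rho$, we change the assignment so that this bit agrees with the indicator of $\Delta_i>0$ with probability $2/3$.

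Take $i=\lceil tn\rceil$ with $\rho<t<1-\rho$. Given $X_{(i)}$ and $X_{(i+1)}$, the points to their left and the points to their right are independent uniform samples. With probability tending to one, the $i$th block is present, and $\Delta_i$ and $B_i$ count the left and right samples in the gap shifted by $-r$ and by $+r$, respectively. As in Proposition~\ref{prop:lower}, $(\Delta_i,B_i)$ converges in law to a pair of Poisson variables with mean $\xi$ that are independent given $\xi$. The two indicators therefore agree with limiting probability $\E[e^{-2\xi}+(1-e^{-\xi})^2]=2/3$. So the expected cost of the bit tends to $\Hb(1/3)$ instead of $1$. Bounded convergence in $t$ and~\eqref{eq:transfer} finish the proof.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{CS} Y.~Choi and W.~Szpankowski, ``Compression of graphical structures: Fundamental limits, algorithms, and experiments,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, pp.~620--638, 2012.
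\bibitem{BC} M.-A. Badiu and J.~P. Coon, ``Structural complexity of one-dimensional random geometric graphs,'' arXiv:2107.13495, 2021.
\bibitem{Paton} J.~Paton, H.~Hartle, H.~Stepanyants, P.~van~der Hoorn, and D.~Krioukov, ``Entropy of labeled versus unlabeled networks,'' arXiv:2204.08508, 2022.
\bibitem{VCB} P.~K. Vippathalla, J.~P. Coon, and M.-A. Badiu, ``On the entropy of a random geometric graph,'' arXiv:2601.10778, 2026.
\bibitem{Hu} Y.~Hu, ``On the number of fixed-length semiorders,'' arXiv:1207.3462, 2012.
\bibitem{Jacobson} G.~Jacobson, ``Space-efficient static trees and graphs,'' in \emph{Proc. 30th IEEE Symp. Foundations of Computer Science}, 1989, pp.~549--554.
\bibitem{Roberts} F.~S. Roberts, ``On the compatibility between a graph and a simple order,'' \emph{J. Combin. Theory Ser. B}, vol.~11, pp.~28--38, 1971.
\bibitem{DHH} X.~Deng, P.~Hell, and J.~Huang, ``Linear-time representation algorithms for proper circular-arc graphs and proper interval graphs,'' \emph{SIAM J. Comput.}, vol.~25, no.~2, pp.~390--403, 1996.
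\bibitem{CKNOS} D.~G. Corneil, H.~Kim, S.~Natarajan, S.~Olariu, and A.~P. Sprague, ``Simple linear time recognition of unit interval graphs,'' \emph{Inform. Process. Lett.}, vol.~55, pp.~99--104, 1995.
\bibitem{DN} H.~A. David and H.~N. Nagaraja, \emph{Order Statistics}, 3rd~ed. Wiley, 2003.
\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.
\bibitem{BKR} N.~G. de~Bruijn, D.~E. Knuth, and S.~O. Rice, ``The average height of planted plane trees,'' in \emph{Graph Theory and Computing}, R.~C. Read, Ed. Academic Press, 1972, pp.~15--22.
\end{thebibliography}

\end{document}
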